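\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lc}{H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\lm}{\operatorname{c_{LM}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lech's inequality with constant one}
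\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq s+2$ whose tangent cone is geometrically integral and regular in codimension $s$. We prove that, once $s$ exceeds an absolute constant, the factor $\eh(R)$ in Lech's inequality can be replaced by $\max\{1,\eh(R)/(s+2)\}$. The threshold $\eh(R)\leq s+2$ for the constant one is sharp. It follows that in all large dimensions an ordinary hypersurface singularity is semistable in the sense of Mumford if and only if it is log canonical, and Lech-stable if and only if it is canonical. We also construct normal isolated singularities that are semistable but not Du Bois.
\end{abstract}

\maketitle

\section{Introduction}
This paper asks when a singular local ring satisfies the same bound on multiplicity in terms of colength as a regular one. The general bound is due to Lech \cite{Lech}.

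\begin{theorem}[Lech's inequality]\label{theorem: Lech}
If $I$ is an $\m$-primary ideal in a Noetherian local ring $(R,\m)$ of dimension $d$, then $\eh(I)\leq d!\eh(R)\length(R/I)$.
\end{theorem}

The best constant that can replace $\eh(R)$ is the \emph{Lech--Mumford constant}
\[
\lm(R)=\sup_{\sqrt I=\m}\frac{\eh(I)}{d!\length(R/I)}\geq 1.
\]
Mumford \cite{Mumford} called $R$ \emph{semistable} if $\lm(R[[T]])=1$, and proved that the local rings of an asymptotically Chow semistable variety have this property. Following \cite{MSstability}, we say that $R$ is \emph{Lech-stable} if $\lm(R)=1$.

Ma and Smirnov \cite{MSuniform}, extending \cite{HMQS}, proved that $\lm(R)<\eh(R)$ if $d\geq2$ and $\eh(\widehat R_{\rm red})>1$. For isolated singularities, the constant tends to one as the colength grows; see \cite{HMQS} and \cite{ChenLiu}. Neither result decides whether $\lm(R)=1$. A necessary condition is given in \cite[Theorem A]{MSstability}: in characteristic zero, a normal $\mathbb Q$-Gorenstein semistable singularity is log canonical. The examples known to be semistable are mostly surfaces, or rings that can be handled by degenerating to monomial ideals, such as normal crossings and generic maximal minors \cite[Theorem D]{MSstability}. Such degenerations do not reach the cone over an arbitrary smooth Calabi--Yau hypersurface. Our main result is a numerical sufficient condition, valid in all characteristics.

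\begin{theorem}[=Theorem~\ref{theorem: main}]\label{theorem: main intro}
There is an absolute constant $s_0$ with the following property. Let $s\geq s_0$, and let $(R,\m,K)$ be a Noetherian local ring of dimension $d\geq s+2$ such that $\gr_\m(R)\otimes_K\overline K$ is a domain satisfying Serre's condition $(R_s)$. Then for every $\m$-primary ideal $I$,
\[
\eh(I)\leq d!\max\left\{1,\frac{\eh(R)}{s+2}\right\}\length(R/I).
\]
\end{theorem}

In particular, $R$ is Lech-stable if $\eh(R)\leq s+2$. This threshold cannot be raised, as the next statement shows. We call $R$ an \emph{ordinary hypersurface singularity} if its tangent cone is the cone over a smooth projective hypersurface.

\begin{corollary}[=Corollary~\ref{cor: ordinary}]
Let $R$ be an ordinary hypersurface singularity of dimension $d\geq s_0+2$. Then $R$ is Lech-stable if and only if $\eh(R)\leq d$, and semistable if and only if $\eh(R)\leq d+1$.
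\end{corollary}

In characteristic zero these two inequalities say that $R$ is canonical and log canonical, respectively. Thus the converse of the theorem of Ma and Smirnov holds for these singularities. The constant $s_0$ comes from an elementary estimate for symmetric functions, and we have not computed it. Our argument does not cover small dimensions or general log canonical hypersurfaces; see Conjecture~\ref{conj: lc}.

The same method shows that the $\mathbb Q$-Gorenstein hypothesis in \cite[Theorem A]{MSstability} cannot be removed, even if one allows a boundary in the conclusion.

\begin{theorem}[=Theorem~\ref{theorem: Segre} and Corollary~\ref{cor: Du Bois}]
Let $V$ be a smooth projectively normal variety of positive dimension over an algebraically closed field. For $N\gg0$, the cone over the Segre embedding of $V\times\PP^N$ is semistable. In particular, there are normal isolated semistable singularities over $\mathbb C$ that are not Du Bois.
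\end{theorem}

As in \cite{MSuniform}, we first pass to associated graded rings, and as in \cite{Hanes}, we compare an ideal with its Frobenius powers. Applying Frobenius directly controls only an average of colengths in neighboring degrees. To isolate one degree, we work on the cover $(\PP^1)^n\to\PP^n$ with a line bundle whose direct image under the cover and Frobenius is trivial. These line bundles come from the work of Eisenbud and Schreyer \cite{ES}, and are close to those used by Ma \cite{MaUlrich} for Lech's conjecture. The price is that we must estimate volumes of divisors that are not nef, which we do using the symmetry of the cover and the log-concavity of volume.

\section{Preliminaries}

From now on $K$ is an algebraically closed field. Invariants of a positively graded $K$-algebra are those of its localization at the irrelevant ideal $\m$. We write $\sigma_j(b)$ for the $j$th elementary symmetric function of a vector $b$, and $\one=(1,\dots,1)$. Inequalities between vectors are entrywise.

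\begin{remark}\label{remark: reductions}
Passing to an initial ideal preserves colength and does not decrease multiplicity. This gives (1) and (2) below. Here $G$ is a positively graded algebra.
\begin{enumerate}
\item We have $\lm(R)\leq\lm(\gr_\m(R)\otimes\overline{R/\m})$. If $G$ is multigraded, then $\lm(G)$ can be computed using multihomogeneous ideals.
\item If $x\in G$ is a homogeneous nonzerodivisor of positive degree, then $\lm(G)\leq\lm((G/xG)[T])$.
\item We have $\lm(G[T])\leq\lm(G)$ (\cite[Proof of Lemma 3.6]{Mumford}).
\item If an ideal $\mathfrak a$ has smaller dimension than $G$ as a module, then $\lm(G)\leq\lm(G/\mathfrak a)$.
\item In characteristic zero, the colength and multiplicity of a given ideal are preserved by general reduction modulo $p$, as are integrality and smoothness of $\Proj G$. So bounds that do not depend on $p$ may be proved in characteristic $p>0$.
\end{enumerate}
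\end{remark}

\begin{remark}\label{remark: mixed}
Let $I$ be an $\m$-primary ideal in a local ring of dimension $n$ with infinite residue field, and let $\epsilon_i=\eh(I^{[i]}\mid\m^{[n-i]})$ be the mixed multiplicities. Thus $\epsilon_0=\eh(\m)$ and $\epsilon_n=\eh(I)$. The following results of Risler--Teissier and Rees--Sharp can be found in \cite[Chapter 17]{SH}.
\begin{enumerate}
\item $\eh(\m I)=\sum_i\binom ni\epsilon_i$.
\item If $a+b<n$, then modulo $a$ general elements of $I$ and $b$ general elements of $\m$ the mixed multiplicities become $\epsilon_a,\dots,\epsilon_{n-b}$.
\item $1\leq\epsilon_1/\epsilon_0\leq\epsilon_2/\epsilon_1\leq\cdots\leq\epsilon_n/\epsilon_{n-1}$.
\end{enumerate}
\end{remark}

\subsection*{Volumes}
Let $Z$ be an integral projective variety of dimension $r$, and let $A$ be an $\mathbb R$-Cartier divisor. We put $\vol_Z(A)=\lim h^0(A_q)/q^r$, where the $A_q$ are Cartier divisors in a fixed finitely generated group and $A_q/q\to A$. For a reduced equidimensional scheme we sum over the components. The volume is continuous, depends only on the numerical class, and equals $A^r/r!$ if $A$ is nef. It does not decrease when a nef or effective divisor is added, and $\vol_Z^{1/r}$ is concave on the big cone; see \cite[Section 2.2]{Laz} and \cite{LM}. If $\Delta$ is an effective $\mathbb Q$-Cartier divisor with cycle $\sum\delta_FF$, the exact sequences of restriction to a Cartier multiple of $\Delta$ give
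\begin{equation}\label{eq: restriction}
\vol_Z(A)-\vol_Z(A-\Delta)\leq\int_0^1\sum_F\delta_F\vol_F(A-t\Delta)\,dt.
\end{equation}

\subsection*{Linear systems}
For the rest of the paper, unless stated otherwise, $G$ is a standard graded domain over $K$ of dimension $n\geq2$ and multiplicity $e$ such that $V=\Proj G$ is smooth. The hyperplane class and its pullbacks are denoted by $H$. For $0\leq j\leq n-1$, let $\overline G$ be the quotient of $G$ by $j$ general linear forms.

A nonzero subspace $W\subseteq G_\nu$ has a \emph{base divisor} $E$ on any normal projective birational model of $V$ that principalizes its base ideal, and $M=\nu H-E$ is nef. For $a,b\gg0$, the dimension of the image of $W^aG_b$ in $\overline G$ is a polynomial with leading form
\begin{equation}\label{eq: Hilbert}
(aM+bH)^{n-1-j}H^j/(n-1-j)!.
\end{equation}
For $W=0$ we put $E=\infty$. All volumes and intersection numbers involving $M$ are then taken to be zero, even if the exponent of $M$ is zero.

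Similarly, a graded $K[T]$-submodule $\cA\subseteq G_\nu[T]$ of finite codimension has a base divisor $\cE$ on a normal blowup of $V\times\PP^1$. It is supported over $T=0$, and $\cM=\nu H-\cE$ is nef over $\PP^1$. Consider several such modules $\cA_i$, not all of degree zero. The codimension of the image of $G_b\prod\cA_i^{a_i}$ in the corresponding degree of $\overline G[T]$ has leading form
\begin{equation}\label{eq: Chow}
-\Big(bH+\sum a_i\cM_i\Big)^{n-j}H^j/(n-j)!
\end{equation}
for $a_i\gg0$, with $b$ either large or fixed; compare \cite[Section 2]{Mumford}. Indeed, these linear systems are very ample over $K(T)$, so they define birational maps, and asymptotic Riemann--Roch applies. We will also use Zariski's lemma: if $\Delta$ is supported over $T=0$ and $\cM$ is nef over $\PP^1$, then
\begin{equation}\label{eq: Zariski}
\Delta^2\cM^{n-2}\leq0.
\end{equation}

\section{Main Results}

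Until the end of the proof of Theorem~\ref{theorem: technical}, we assume that $K$ has characteristic $p>0$. We start by constructing the cover.

Fix a normal projective birational model $X\to V$ and finitely many effective $\mathbb Q$-Cartier divisors on $X$. Below, $E$ is one of these divisors or $\infty$, and $F$ is a prime component of one of them. General linear forms $x_0,\dots,x_n$ map $V$ birationally onto a hypersurface $\{f=0\}\subseteq\PP^n$ of degree $e$. Since $V$ is smooth, we may assume that this hypersurface is smooth at a chosen point of the image of each $F$.

Let $\pi\colon Y=(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group $S_n$, followed by a general automorphism of $\PP^n$. It is flat of degree $n!$, and $\pi^*H=H_1+\cdots+H_n$, where $H_i$ is the class of a point of the $i$th factor. For $Z=X$ or $Z=F$, put $\widetilde Z=Z\times_{\PP^n}Y$. This scheme has an action of $S_n$. It is reduced, because it is flat and generically \'etale over $Z$.

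If the image of $Z$ in $\PP^n$ is not a point, then $\widetilde Z$ is irreducible. To see this, let $J$ be the $\mathbb G_m$-bundle over $Z\times Y$ that maps to the ruled join $\PP^{2n+1}$ of $\PP^n$ with itself. Its image has dimension at least $n+2$. A general linear subspace of codimension $n+1$ is the graph of a general automorphism, and its preimage in $J$ is $\widetilde Z$. So Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} applies.

\begin{definition}
For $a\in\mathbb R^n$ put $H_a=\sum a_iH_i$, and let $\Vol=\vol_{\widetilde X}/n!$. We define
\[
\Lambda(a;E)=\Vol(H_a)-\Vol(H_a-E)\quad\text{if }a\geq0,
\]
and $\Lambda(a;E)=0$ otherwise.
\end{definition}

The function $\Lambda$ is nonnegative and nondecreasing in $E$. It is also nondecreasing in $a$, because multiplication by a general section of $qH_{a'-a}$ embeds $\lc^0(qH_a)/\lc^0(qH_a-qE)$ in the corresponding space for $a'\geq a$.

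We have $H_i^2=0$. By symmetry, a product of $j$ distinct $H_i$ pushes forward to $(n-j)!H^j$ on $X$. Hence, if $y\geq0$, $b\geq0$, and $yH-E$ is nef or $E=\infty$, then
\begin{equation}\label{eq: nef}
\Lambda(y\one+b;E)=\sum_{j=0}^{n-1}\frac{(n-j)!}{n!}\,\sigma_j(b)\,\frac{ey^{n-1-j}-(yH-E)^{n-1-j}H^j}{(n-1-j)!}.
\end{equation}

The first lemma is where Frobenius and the smoothness of $V$ are used.

\begin{lemma}\label{lemma: Frobenius}
Let $W\subseteq G_m$ be a subspace whose elements vanish along $E$, with $W=0$ if $E=\infty$. Then
\[
\dim G_m/W\geq\frac1e\int_0^e\Lambda\big((m+1-c,m+2-c,\dots,m+n-c);E\big)\,dc.
\]
\end{lemma}
\begin{proof}
Let $P=K[x_0,\dots,x_n]$, and let $W'\subseteq P_m$ be the preimage of $W$. For $q$ a power of $p$ and $0\leq j\leq q$, put
\[
L_j=\cO_Y\big(q(m+1)-1-je,\dots,q(m+n)-1-je\big).
\]
Let $B=\lc^0(\cO_Y(q-1,2q-1,\dots,nq-1))$, a space of dimension $n!q^n$.

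We claim that $\lc^0(L_0)=\sum_{g\in P_m}g^qB$. On $\PP^1$, every monomial of degree $qa+q-1$ is the product of the $q$th power of a monomial of degree $a$ and a monomial of degree $q-1$. So $\lc^0(L_0)$ is spanned by products of $q$th powers of sections of $\cO_Y(m,\dots,m+n-1)$ with sections of $\cO_Y(q-1,\dots,q-1)$. By the K\"unneth formula, $\pi_*\cO_Y(0,1,\dots,n-1)$ is $0$-regular. Thus
\[
\lc^0(\cO_Y(m,\dots,m+n-1))=P_m\cdot\lc^0(\cO_Y(0,\dots,n-1)),
\]
and the claim follows. Consequently, $U=\sum_{g\in W'}g^qB$ satisfies
\[
\dim\lc^0(L_0)/U\leq n!q^n\dim P_m/W'\leq n!q^n\dim G_m/W.
\]

Filter $\lc^0(L_0)$ by powers of $f$. The graded pieces $Q_j=\lc^0(L_j)/f\lc^0(L_{j+1})$ embed in $\lc^0(\widetilde X,L_j)$. Let $U_j\subseteq Q_j$ be the image of $\{g\mid f^jg\in U\}$. Then
\begin{equation}\label{eq: filtration}
n!q^n\dim G_m/W\geq\sum_{j=0}^{q-1}\dim Q_j/U_j.
\end{equation}
If $E=\infty$, then $U$ consists of multiples of $f^q$, and $U_j=0$ for $j<q$.

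Suppose that $E$ is finite and let $F$ be one of its components. At the chosen point of the image of $F$, the function $f$ is part of a system of \'etale coordinates on $\PP^n$. Let $\mathfrak a$ be the local ideal generated by $W'$. The divided power $\partial_f^{(j)}$, for $j<q$, is linear over $q$th powers. It therefore preserves $\mathfrak a^{[q]}$, and it sends $f^jg$ to $g$ modulo $f$. Hence $\mathfrak a^{[q]}:f^j\subseteq\mathfrak a^{[q]}+(f)$. Apply this to the coordinates of a section in a local trivialization of the vector bundle $\pi_*L_j$. We find that every element of $U_j$ vanishes along $F$ to order at least $q\ord_FE$. Since $X$ is normal,
\[
U_j\subseteq\lc^0(\widetilde X,L_j-q'E),
\]
where $q'=q-O(1)$ is such that $q'\leq q$ and $q'E$ is Cartier.

Now let $q\to\infty$ and $je/q\to c<m+1$, and put $a=(m+i-c)_{i=1}^n$. Then $\dim Q_j/q^{n-1}$ tends to $e\sigma_{n-1}(a)=n!\Vol(H_a)$. So the lower limit of $\dim(Q_j/U_j)/(n!q^{n-1})$ is at least $\Lambda(a;E)$. The result follows from (\ref{eq: filtration}) and Fatou's lemma.
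\end{proof}

Formula (\ref{eq: nef}) will apply to the integrand above only for $c\leq1$. The next lemma lets us handle the other values of $c$.

\begin{lemma}\label{lemma: step}
Let $E\geq E'$, and let $a,a'\geq0$ be vectors such that $a'$ is at least some convex combination of permutations of $a$. Suppose that $H_{a'}-E$ and $H_{a'}-E'$ are nef whenever the divisor involved is finite. Then
\[
\Lambda(a;E)-\Lambda(a;E')\leq\Lambda(a';E)-\Lambda(a';E').
\]
\end{lemma}
\begin{proof}
Let $Z$ be $X$ or one of the $F$, and let $A$ be pulled back from $X$. We claim that
\begin{equation}\label{eq: symmetry}
\vol_{\widetilde Z}(H_a+A)\leq\vol_{\widetilde Z}(H_{a'}+A).
\end{equation}
If $Z$ maps to a point of $\PP^n$, then the $H_i$ are trivial on $\widetilde Z$ and equality holds. Otherwise $\widetilde Z$ is integral, and the action of $S_n$ shows that the left side is invariant under permutations of $a$. So (\ref{eq: symmetry}) follows from the log-concavity and monotonicity of volume.

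There is nothing to prove if $E'=\infty$. If only $E$ is infinite, the assertion is (\ref{eq: symmetry}) for $Z=X$ and $A=-E'$. Otherwise write $\Delta=E-E'=\sum\delta_FF$. By (\ref{eq: restriction}) and (\ref{eq: symmetry}),
\[
\vol_{\widetilde X}(H_a-E')-\vol_{\widetilde X}(H_a-E)\leq\int_0^1\sum_F\delta_F\vol_{\widetilde F}(H_{a'}-E'-t\Delta)\,dt.
\]
The classes in the integrand are nef, so it equals $\Delta(H_{a'}-E'-t\Delta)^{n-2}/(n-2)!$. Its integral is $\vol_{\widetilde X}(H_{a'}-E')-\vol_{\widetilde X}(H_{a'}-E)$.
\end{proof}

We now attach divisors to a homogeneous ideal $I\subseteq G$ of finite colength. Each algebra $\bigoplus_q(I^q)_{qm}$ is finitely generated, and $I_m=G_m$ for $m\gg0$. So for any sufficiently divisible $q_0$, the spaces $A_m=(I^{q_0})_{q_0m}$ satisfy $A_m^a=(I^{q_0a})_{q_0am}$ for all $a\geq1$ and $m\geq0$. Let $q_0E_m$ be the base divisor of $A_m$, all taken on one model $X$. Then $E_0\geq E_1\geq\cdots$, we have $E_m=0$ for $m\gg0$, and the elements of $I_m$ vanish along $E_m$.

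\begin{definition}\label{def: v}
For real $y\geq0$ put $E_y=E_{\lfloor y\rfloor}$, so that $yH-E_y$ is nef if $E_y$ is finite. For $0\leq j\leq n-1$ we define
\[
\psi_j(y)=\frac{ey^{n-1-j}-(yH-E_y)^{n-1-j}H^j}{(n-1-j)!}\geq0,\qquad v_j=\int_0^\infty\psi_j(y)\,dy.
\]
\end{definition}

\begin{lemma}\label{lemma: comparison}
Let $I$ be $\m$-primary, with mixed multiplicities $\epsilon_i$. Then
\[
\epsilon_{n-j}\leq(n-j)!\,v_j\leq\sum_{i=0}^{n-j}\binom{n-j}i\epsilon_i.
\]
\end{lemma}
\begin{proof}
For $q$ divisible by $q_0$, let $C_q\subseteq G$ be the graded subspace whose component of degree $\nu$ is $G_{\nu-qm}(I^q)_{qm}$, where $m=\lfloor\nu/q\rfloor$. By (\ref{eq: Hilbert}) and dominated convergence, the image of $C_q$ in $\overline G$ has codimension $v_jq^{n-j}+o(q^{n-j})$. We have $\m^qI^q\subseteq C_q\subseteq I^q$, because $(\m^qI^q)_\nu=G_q(I^q)_{\nu-q}$ and $\nu-q\leq qm$. Thus $\eh(I\overline G)\leq(n-j)!v_j\leq\eh(\m I\overline G)$, and Remark~\ref{remark: mixed} applies.
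\end{proof}

We need one numerical lemma. Define $a^k\in\mathbb R^n$ for $k\geq0$ by
\[
a^k=(\underbrace{0,\dots,0}_{2k+1},k+1,k+2,\dots,n-1-k)\quad\text{if }2k+1\leq n,
\]
and by $a^k=0$ otherwise. Thus $a^0=(0,1,\dots,n-1)$. Averaging the first $\min\{2k+1,n\}$ entries of $a^0$ gives a vector that is at most $k\one+a^k$. Put $s_j=\sigma_j(a^0)$ and
\[
C_j=(n+1)s_j-\sum_{k=1}^n(n+1-k)\big(\sigma_j(a^k+\one)-\sigma_j(a^k)\big).
\]
Note that $C_0=n+1$ and $C_1=-n(n+1)/2$.

\begin{lemma}\label{lemma: coefficients}
If $n$ is sufficiently large, then $C_j\geq s_j/2$ for $2\leq j\leq0.95n$.
\end{lemma}
\begin{proof}
Rearranging the sum gives
\[
C_j=\sum_{k=0}^n\sigma_j(a^k)-\sum_{k=1}^n(n+1-k)\big(\sigma_j(a^k+\one)-\sigma_j(a^{k-1})\big).
\]
If $2k+1>n$, the last difference is at most $\binom nj$. If $2k+1\leq n$, it is the coefficient of $x^j$ in
\[
\big((1+x)^{2k+1}-(1+kx)(1+(k+1)x)\big)\prod_{i=k+2}^{n-k}(1+ix).
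\]
The first factor has no constant or linear term, and it is bounded coefficientwise by $3k^2x^2(1+x)^{2k-1}$. The vector consisting of $2k-1$ ones followed by $k+2,\dots,n-k$ is at most $(1-\frac{k-1}n)(2,3,\dots,n-1)$. Therefore
\begin{equation}\label{eq: Cj}
C_j\geq\sum_{k=0}^n\sigma_j(a^k)-3ns_{j-2}\sum_{1\leq k\leq n/2}k^2\Big(1-\frac{k-1}n\Big)^{j-2}-n^2\binom nj.
\end{equation}

Suppose first that $4\leq j\leq0.95n$. All implied constants in this paragraph are absolute. The second sum in (\ref{eq: Cj}) is $O(n^3/j^3)$. Any $n-1-i$ distinct positive integers have sum at least $\binom{n-i}2$, so $(i+1)s_{i+1}\geq\binom{n-i}2s_i$. It follows that $s_{j-2}=O(j^2/n^4)s_j$. Hence the middle term of (\ref{eq: Cj}) is $O(1/j)s_j$. For large $n$, the inequality of arithmetic and geometric means gives
\[
s_j\geq\binom{n-1}j\big((n-1)!\big)^{j/(n-1)}\geq\frac1{20}\binom nj\Big(\frac n3\Big)^j.
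\]
So the last term of (\ref{eq: Cj}) is $O(n^{-2})s_j$. The first sum is at least $s_j$. This proves the lemma for $j\geq j_0$, where $j_0$ is an absolute constant.

Now fix $j$ with $2\leq j<j_0$. For $k\leq n/8$ and large $n$, at least $n/2$ entries of $a^k$ are at least $n/4$. So the first sum in (\ref{eq: Cj}) is at least a positive constant times $n^{2j+1}$. The other two terms, as well as $s_j$, are $O(n^{2j})$.
\end{proof}

The following is the key estimate for ideals of $G$.

\begin{theorem}\label{theorem: technical}
There is an absolute constant $n_0\geq3$ such that, if $n\geq n_0$ and $\gamma=\max\{1,e/(n+1)\}$, then every homogeneous ideal $I\subseteq G$ of finite colength satisfies
\[
v_0-\frac12v_1+\frac13v_2\leq\gamma\length(G/I).
\]
\end{theorem}
\begin{proof}
We may assume that $I\neq G$. Put $\length=\length(G/I)$, $z=n/4$, and $h=\lceil2\log_2n\rceil$. Throughout, $n$ is larger than an absolute constant.

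We first treat the case $\epsilon_h\leq z^he$. Let $i>h$, and factor out $h$ general elements of $I$ and $n-i$ general elements of $\m$. The quotient has dimension $i-h$ and multiplicity $\epsilon_h$, and the image of $I$ has multiplicity $\epsilon_i$. By Theorem~\ref{theorem: Lech}, $\epsilon_i\leq(i-h)!\epsilon_h\length$. For $i\geq3n/4$ we have $i-h\geq2z$, so
\[
\epsilon_i/i!\leq2^{-h}e\length\leq e\length/n^2.
\]
For every $i$, Theorem~\ref{theorem: Lech} also gives $\epsilon_i/i!\leq e\length$. By Lemma~\ref{lemma: comparison}, for $j\leq2$ we obtain
\[
v_j\leq\sum_{i=0}^{n-j}\frac{\epsilon_i}{i!\,(n-j-i)!}\leq\frac{4e\length}{n^2}.
\]
Hence $v_0+v_2/3\leq6e\length/n^2\leq\gamma\length$, as required.

From now on assume that $\epsilon_h>z^he$. Apply Lemma~\ref{lemma: Frobenius} to $I_m\subseteq G_m$. Its integrand is nonnegative and nonincreasing in $c$. So, whether or not $e\leq n+1$, we have
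\[
\gamma\dim G_m/I_m\geq\frac1{n+1}\int_0^{n+1}\Lambda\big((m+1-c)\one+a^0;E_m\big)\,dc.
\]
Sum over $m$ and substitute $y=m+1-c$. For nonintegral $y>0$, the degrees that contribute are $m=\lfloor y\rfloor+r$ with $0\leq r\leq n$. Thus
\begin{equation}\label{eq: sum}
(n+1)\gamma\length\geq\int_0^\infty\sum_{r=0}^n\Lambda(y\one+a^0;E_{y+r})\,dy.
\end{equation}

For $b\geq0$, formula (\ref{eq: nef}) gives
\[
v(b):=\int_0^\infty\Lambda(y\one+b;E_y)\,dy=\sum_{j=0}^{n-1}\frac{(n-j)!}{n!}\sigma_j(b)v_j.
\]
For $k\geq1$ and $w\geq0$ put
\[
\rho_k(w)=\Lambda\big((w+1)\one+a^k;E_w\big)-\Lambda\big((w+1)\one+a^k;E_{w+1}\big)\geq0.
\]
Apply Lemma~\ref{lemma: step} with $a=y\one+a^0$, $a'=(y+k)\one+a^k$, $E=E_{y+k-1}$, and $E'=E_{y+k}$. Summing over $1\leq k\leq r$, we get
\begin{equation}\label{eq: telescope}
\Lambda(y\one+a^0;E_{y+r})\geq\Lambda(y\one+a^0;E_y)-\sum_{k=1}^r\rho_k(y+k-1).
\end{equation}
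Moreover,
\[
\int_0^\infty\rho_k(y+k-1)\,dy\leq\int_0^\infty\rho_k=v(a^k+\one)-v(a^k)+\int_0^1\Lambda(w\one+a^k;E_0)\,dw.
\]
Put $\tau_j=\sigma_j(1,\dots,n)$. Since $E_0=\infty$ and $a^k\leq a^0$, the last integral is at most $e\tau_{n-1}/n!$. Also $e\leq v_{n-1}$, by Lemma~\ref{lemma: comparison}. Substituting (\ref{eq: telescope}) in (\ref{eq: sum}) now yields
\begin{equation}\label{eq: master}
(n+1)\gamma\length\geq\frac1{n!}\sum_{j=0}^{n-1}C_j'u_j,\qquad u_j=(n-j)!\,v_j,
\end{equation}
where $C_j'=C_j$ for $j<n-1$ and $C_{n-1}'=C_{n-1}-\binom{n+1}2\tau_{n-1}$. Note that $C_j'\geq-(n+1)^2\tau_j$ for all $j$.

The terms with $j=0$ and $j=1$ contribute $(n+1)(v_0-v_1/2)$ to the right side of (\ref{eq: master}). The term with $j=2$ contributes at least $(n+1)v_2/3$, by Lemma~\ref{lemma: coefficients} and since $s_2\sim n^4/8$. The terms with $3\leq j\leq0.95n$ are nonnegative. Put $j_1=\lceil0.9n\rceil$ and $l=n-j_1$. By Lemmas~\ref{lemma: comparison} and~\ref{lemma: coefficients}, $C_{j_1}u_{j_1}\geq s_{j_1}\epsilon_l/2$. So it remains to prove that
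\begin{equation}\label{eq: tail}
(n+1)^2\sum_{j>0.95n}\tau_ju_j\leq s_{j_1}\epsilon_l/2.
\end{equation}

By Remark~\ref{remark: mixed}(3) and our assumption, $\epsilon_i\geq z\epsilon_{i-1}$ for $i\geq h$. Hence $\epsilon_i\leq z^{h+i-l}\epsilon_l$ for all $i\leq l$. For $j>j_1$, Lemma~\ref{lemma: comparison} gives
\[
u_j\leq z^{h-l}(1+z)^{n-j}\epsilon_l\leq\exp(4)\,z^{h+j_1-j}\epsilon_l.
\]
On the other hand, $(j+1)s_{j+1}\leq(n-1-j)(n-1)s_j$, so $s_{j+1}\leq(n/9)s_j$ for $j\geq j_1$. Thus $\tau_j=s_j+ns_{j-1}\leq10(n/9)^{j-j_1}s_{j_1}$ for $j>j_1$. The left side of (\ref{eq: tail}) is therefore at most
\[
10\exp(4)(n+1)^2z^h\,s_{j_1}\epsilon_l\sum_{j>0.95n}(4/9)^{j-j_1}.
\]
The sum is exponentially small in $n$, while $z^h=\exp(O(\log^2n))$. This proves (\ref{eq: tail}).
\end{proof}

Next we adjoin a variable. This allows us to interpolate between consecutive degrees, which accounts for the term $-v_1/2$.

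\begin{theorem}\label{theorem: cones}
Let $K$ have any characteristic. If $n\geq n_0$, then
\[
\lm(G[T])\leq\max\{1,e/(n+1)\}.
\]
\end{theorem}
\begin{proof}
By Remark~\ref{remark: reductions}, we may work in characteristic $p$ with an ideal $I=\sum_kI^{(k)}T^k$ of finite colength, where each $I^{(k)}\subseteq G$ is homogeneous. Choose one $q_0$ for all the $I^{(k)}$, and let $A_m^{(k)}$, $\psi_j^{(k)}$, and $v_j^{(k)}$ be the associated data. Put
\[
\cA_m=\sum_kA_m^{(k)}T^{q_0k}K[T]\subseteq I^{q_0}.
\]
Let $q_0\cE_m$ be the base divisor of $\cA_m$, and put $\cM_m=mH-\cE_m$. For $y=m+t$ with $0\leq t\leq1$, define
\[
\cM_y=(1-t)\cM_m+t\cM_{m+1},\qquad\theta_j(y)=-\cM_y^{n-j}H^j/(n-j)!\quad(j=0,1,2).
\]
These functions are continuous and vanish for $y\gg0$.

The ideal $I^{q_0(a+b)}$ contains $\cA_m^a\cA_{m+1}^bG_r$ for $0\leq r<q_0$. By (\ref{eq: Chow}) and dominated convergence,
\begin{equation}\label{eq: upper}
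\frac{\eh(I)}{(n+1)!}\leq\int_0^\infty\theta_0(y)\,dy.
\end{equation}
We also have
\[
\cA_m^a\cA_{m+1}^b\supseteq\cA_m^{a+b}G_{q_0b}\supseteq\sum_k(A_m^{(k)})^{a+b}G_{q_0b}T^{q_0(a+b)k}K[T].
\]
Comparing codimensions in $\overline G[T]$ by means of (\ref{eq: Hilbert}) and (\ref{eq: Chow}), we obtain
\begin{equation}\label{eq: levels}
0\leq\theta_j(y)\leq\sum_k\psi_j^{(k)}(y)
\end{equation}
for nonintegral $y$. By right continuity, this holds for all $y\geq0$.

On $(m,m+1)$, the derivative of $\cM_y$ is $H+\Delta$, where $\Delta=\cE_m-\cE_{m+1}\geq0$. Put $\delta(y)=H\Delta\cM_y^{n-2}/(n-2)!\geq0$. Then $\theta_1'=\theta_2-\delta$. By (\ref{eq: Zariski}),
\[
-\theta_0''=-\theta_2+2\delta+\Delta^2\cM_y^{n-2}/(n-2)!\leq2\delta.
\]
The error in the trapezoid rule is therefore bounded as follows:
\[
\int_m^{m+1}\theta_0-\frac{\theta_0(m)+\theta_0(m+1)}2=-\frac12\int_0^1t(1-t)\theta_0''(m+t)\,dt\leq\frac14\int_m^{m+1}\delta.
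\]
Since $\cM_0$ is a multiple of a fiber and $n\geq3$, we have $\theta_0(0)=\theta_1(0)=0$. In particular, $\int_0^\infty\delta=\int_0^\infty\theta_2$. Together with (\ref{eq: upper}) and (\ref{eq: levels}), this gives
\begin{equation}\label{eq: trapezoid}
\frac{\eh(I)}{(n+1)!}\leq\sum_k\Big(\sum_{m\geq0}\psi_0^{(k)}(m)+\frac14v_2^{(k)}\Big).
\end{equation}

Fix $k$ and drop it from the notation. For $0\leq t<1$ we have $\psi_j(m+t)=\sum_i\psi_{j+i}(m)t^i/i!$. So the coefficient of $\psi_i(m)$ in $v_0-\frac12v_1+\frac1{12}v_2$ is $1$ for $i=0$, is $0$ for $i=1$, and is
\[
\frac1{(i+1)!}-\frac1{2\cdot i!}+\frac1{12(i-1)!}=\frac{(i-2)(i-3)}{12(i+1)!}\geq0
\]
for $i\geq2$. Hence the $k$th term of (\ref{eq: trapezoid}) is at most $v_0-\frac12v_1+\frac13v_2$. By Theorem~\ref{theorem: technical}, this is at most $\gamma\length(G/I^{(k)})$. Summing over $k$ finishes the proof.
\end{proof}

We can now pass to arbitrary local rings. Put $s_0=n_0-1$; this is the constant of the introduction, and we have no further use for the symmetric functions $s_j$.

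\begin{theorem}\label{theorem: main}
Let $s\geq s_0$, and let $(R,\m)$ be a Noetherian local ring of dimension $d\geq s+2$ such that $\gr_\m(R)\otimes_{R/\m}\overline{R/\m}$ is a domain satisfying $(R_s)$. Then
\[
\lm(R)\leq\max\{1,\eh(R)/(s+2)\}.
\]
\end{theorem}
\begin{proof}
Let $S$ be a standard graded domain over an algebraically closed field that satisfies $(R_s)$ and has dimension at least $s+2$. Let $x$ be a general linear form, and put $S'=(S/xS)_{\rm red}$. By Bertini's theorems \cite{Jou}, $S/xS$ is generically reduced and $S'$ is a domain satisfying $(R_s)$. In particular, $\eh(S')=\eh(S)$. By Remark~\ref{remark: reductions},
\[
\lm(S)\leq\lm(S'[T])\leq\lm(S').
\]
Start from $S=\gr_\m(R)\otimes\overline{R/\m}$ and repeat this step. We reach a domain $G$ of dimension $s+1$ and multiplicity $\eh(R)$ with $\lm(R)\leq\lm(G[T])$. Since $G$ satisfies $(R_s)$, the variety $\Proj G$ is smooth. Now apply Theorem~\ref{theorem: cones}.
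\end{proof}

\begin{corollary}\label{cor: ordinary}
Let $R$ be an ordinary hypersurface singularity of dimension $d\geq s_0+2$ and multiplicity $e$. Then $R$ is Lech-stable if and only if $e\leq d$, and semistable if and only if $e\leq d+1$. If $R$ is essentially of finite type over a field of characteristic zero, these conditions hold if and only if $R$ is canonical and log canonical, respectively.
\end{corollary}
\begin{proof}
For sufficiency, apply Theorem~\ref{theorem: main} to $R$ with $s=d-2$, and to $R[[T]]$ with $s=d-1$. For necessity, note that
\[
\length(R/\m^k)=\sum_{i=0}^{e-1}\binom{k+d-1-i}d=\frac e{d!}k^d+\frac{e(d-e)}{2(d-1)!}k^{d-1}+O(k^{d-2})
\]
for $k\gg0$. So $\lm(R)>1$ if $e>d$. The same computation for $R[[T]]$ shows that $\lm(R[[T]])>1$ if $e>d+1$. Finally, the blowup of $\m$ is a log resolution whose exceptional divisor has discrepancy $d-e$.
\end{proof}

\subsection{Semistable singularities that are not Du Bois}
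Lemma~\ref{lemma: Frobenius} shows that in degree $m$ the relative loss in Lech's inequality is $O(1/m)$, whatever $V$ is. We now show that a large projective space makes up for this loss. Here $K$ has any characteristic, and $n\geq2$ is arbitrary.

\begin{theorem}\label{theorem: Segre}
There is a constant $N_0$, depending only on $n$ and $e$, such that for $N\geq N_0$ the Segre product
\[
R_N=\bigoplus_mG_m\otimes K[y_0,\dots,y_N]_m
\]
is semistable.
\end{theorem}
\begin{proof}
By Remark~\ref{remark: reductions}, we may work in characteristic $p$ with a multihomogeneous ideal $I=\bigoplus_{a\in\mathbb N^{N+1}}\cA_ay^a$ of finite colength in $R_N[T]$. Write $\cA_a=\bigoplus_kW_{a,k}T^k\subseteq G_{|a|}[T]$. Let $\cE_a$ be the base divisor of $\cA_a$, and put $\cM_a=|a|H-\cE_a$ and $\theta(a)=-\cM_a^n/n!$.

Suppose that $|a|=m\geq1$, and let $E$ be the base divisor of $W_{a,k}$. For $c\leq1$, the integrand in Lemma~\ref{lemma: Frobenius} is at least $\Lambda(m\one;E)$. If $m>e$, then for every $c\leq e$ it is at least
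\[
\Lambda\big((m-e)\one;(1-e/m)E\big)=(1-e/m)^{n-1}\Lambda(m\one;E).
\]
So there is a constant $C=C(n,e)$ such that
\[
\Lambda(m\one;E)\leq(1+1/m)^C\dim G_m/W_{a,k}\quad\text{for all }m\geq1.
\]
As in (\ref{eq: levels}), $\theta(a)$ is at most the sum over $k$ of the left sides. Therefore
\begin{equation}\label{eq: Segre lower}
\theta(a)\leq(1+1/m)^C\dim G_m[T]/\cA_a.
\end{equation}

We next bound the multiplicity. Let $\xi\in\mathbb R_{>0}^{N+1}$ with $|\xi|=m+t$, where $m\geq1$ and $0<t<1$. For $|a|=m$, put $\beta_a=\binom ma(\xi/|\xi|)^a$. Then $\sum\beta_a=1$ and $\sum\beta_aa=m\xi/|\xi|$, which is smaller than $\xi$ in every entry. If $\alpha/q\to\xi$ and $q\gg0$, the coefficient of $y^\alpha$ in $I^q$ therefore contains $G_r\prod\cA_a^{\lceil q\beta_a\rceil}$, where $r$ is chosen to match degrees. Put $\cM=\sum\beta_a\cM_a$. By (\ref{eq: Chow}), the upper limit of the codimension of this coefficient, divided by $q^n$, is at most
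\[
-\frac{(\cM+tH)^n}{n!}\leq-\Big(1+\frac tm\Big)^n\frac{\cM^n}{n!}\leq\Big(1+\frac1m\Big)^n\sum_{|a|=m}\beta_a\theta(a).
\]
The first inequality holds because $\cM+tH$ and $(1+t/m)\cM$ are nef over $\PP^1$ and differ by an effective divisor over $T=0$. The second uses the convexity of $\cM\mapsto-\cM^n$, which follows from (\ref{eq: Zariski}).

The shell $m<|\xi|<m+1$ has volume at most $(m+1)^N/N!$, and the mean of each $\beta_a$ on it is $1/\binom{m+N}N$. So its contribution to $\eh(I)/(n+N+1)!$ is at most
\[
\Big(1+\frac1m\Big)^n\prod_{i=1}^N\frac{m+1}{m+i}\sum_{|a|=m}\theta(a)\leq\Big(1+\frac1m\Big)^{n+2-N}\sum_{|a|=m}\theta(a).
\]
By (\ref{eq: Segre lower}), this is at most $\sum_{|a|=m}\dim G_m[T]/\cA_a$ once $N\geq C+n+2$.

Finally, let $\cA_0=(T^k)$. Since $T^{qk}\in I^q$, the region $|\xi|<1$ contributes at most $ke/(N+1)!$. This is at most $k=\dim K[T]/\cA_0$ if $(N+1)!\geq e$. Adding up the contributions gives $\eh(I)\leq(n+N+1)!\length(R_N[T]/I)$.
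\end{proof}

\begin{corollary}\label{cor: Du Bois}
There are normal isolated semistable singularities over $\mathbb C$ that are not Du Bois. In particular, no choice of boundary makes them log canonical.
\end{corollary}
\begin{proof}
Let $G$ be the coordinate ring of a smooth plane quartic $V$, and let $N\geq N_0$. Then $R_N$ is a normal isolated singularity, and it is semistable by Theorem~\ref{theorem: Segre}. Since $\cO_V(1)=\omega_V$, we have
\[
\lc^2_\m(R_N)_1=\lc^1(V,\omega_V)\otimes\lc^0(\PP^N,\cO(1))\neq0.
\]
The local cohomology of a normal graded Du Bois ring vanishes in positive degrees \cite[Theorem 4.4]{MaDB}, so $R_N$ is not Du Bois. The last assertion follows because the variety underlying a log canonical pair is Du Bois \cite{KK}.
\end{proof}

For hypersurfaces, we expect that neither the bound on the dimension nor the condition on the tangent cone in Corollary~\ref{cor: ordinary} is needed.

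\begin{conjecture}\label{conj: lc}
Every log canonical hypersurface singularity in characteristic zero is semistable.
\end{conjecture}

\end{document}
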